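\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\allowdisplaybreaks

\title{\textbf{Sharp weighted Fourier estimates with vanishing spherical traces of every order}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge2$ we determine all $\alpha>0$ and all Lorentz spaces for which
\[
\bigl\||1-|\xi|^2|^{-\alpha}\wh f\bigr\|_{L^2(\R^n)}\le C\|f\|_{L^{p,r}(\R^n)}
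\]
holds under cancellation on the unit sphere, and we find the exact cancellation
needed. The endpoint theorem of Li, Song, Wang and Wang, in which $\alpha=1/2$ and
$p=r=2(n+1)/(n+3)$, is thereby extended to the optimal exponent $r=2$ and to all
orders $\alpha$, including every logarithmic order $k+1/2$ and the case $p=1$.
The proof gives a finer estimate on thin shells. From it we obtain the complete
$L^p$--$L^q$ range, $2\le q<\infty$, of Bochner--Riesz operators of order at most
$-1/2$ on such data. The same description is shown to be false for $q<2$.
\end{abstract}

\section{Introduction and the main statements}

Let $n\ge2$ and $\alpha>0$. This paper is about the inequality
\begin{equation}\label{eq:main}
\bigl\||1-|\xi|^2|^{-\alpha}\wh f(\xi)\bigr\|_{L^2(\R^n)}\le C\|f\|_{p,r},
\end{equation}
where $\|\cdot\|_{p,r}$ is the norm of the Lorentz space $L^{p,r}(\R^n)$, so that
$L^{p,p}=L^p$, and $\wh f(\xi)=(2\pi)^{-n/2}\int e^{-ix\cdot\xi}f(x)\,dx$.
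Two things must be decided: the admissible exponents, and the cancellation of
$\wh f$ at $\Sn$. We use the notation
\[
\nu(p)=\frac{n+1}2\Bigl(\frac1p-\frac12\Bigr),\qquad
m(\alpha)=\Bigl\lfloor\alpha+\frac12\Bigr\rfloor,\qquad
p_c=\frac{2(n+1)}{n+3}.
\]
Thus $\nu(p_c)=\frac12$, $\nu(1)=\frac{n+1}4$ and $\nu(p')=-\nu(p)$.

For integer $\alpha$, inequality \eqref{eq:main} controls the $L^2$ solution of
$(-\Delta-1)^\alpha u=f$. For general $\alpha$ it controls the Bochner--Riesz
operator of negative order,
\[
\wh{S^{-\alpha}f}(\xi)=\one_{\{|\xi|<1\}}(1-|\xi|^2)^{-\alpha}\wh f(\xi).
\]

When $\alpha<\frac12$ no cancellation is needed, and $S^{-\alpha}$ maps $L^p$ to
$L^2$ for $\nu(p)\ge\alpha$ \cite{BMO}. Goldberg \cite{G} obtained the same range
for $\frac12\le\alpha<\frac32$ when $\wh f|_{\Sn}=0$, apart from the pair
$(\alpha,p)=(\frac12,p_c)$, which he left open. Li, Song, Wang and Wang
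\cite{LSWW} recently proved \eqref{eq:main} for $\alpha=\frac12$ and $p=r=p_c$.
Two related results concern a single sphere. Bak and Seeger \cite{BS} showed that
the Stein--Tomas theorem holds on $L^{p_c,2}$. Goldberg and Stolyarov \cite{GS}
showed that if the derivatives of $\wh f$ of order less than $k$ vanish on the
sphere, then those of order $k$ have an $L^2$ trace when $\nu(p)\ge k+\frac12$.

These results leave open the orders $\alpha\ge\frac32$ and the best domain at
$\alpha=\frac12$. The hard orders are $\alpha=k+\frac12$, where the
one-dimensional Fourier transform of the weight is $t^{2k}\log|t|$. For $k=0$,
the logarithm is removed in \cite{LSWW} by adding $c(u)+c(v)$ to the kernel
$\log|u-v|$. For $k\ge1$ the analogous term $(u-v)^{2k}(c(u)+c(v))$ would need
$2k+1$ vanishing moments, while only $k+1$ are available.

To formulate the cancellation, let $\psi\in C^\infty(\Sn)$, $\lambda>0$, and put
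\[
\Lambda_\psi f(\lambda)=(2\pi)^{-n/2}\int_{\R^n}f(x)
\int_{\Sn}e^{-i\lambda x\cdot\omega}\psi(\omega)\,d\sigma(\omega)\,dx .
\]
We say that $\wh f$ \emph{vanishes to order $m$} if
$(\Lambda_\psi f)^{(j)}(1)=0$ for all $\psi$ and all $0\le j<m$.
Section~\ref{sec:prelim} shows that this makes sense for the data in
Theorems~\ref{thm:main} and~\ref{thm:shell}. For Schwartz functions it means that
$\wh f(\xi)=O(||\xi|-1|^m)$ near the sphere. For $m=1$ and $f\in L^{p_c}$ it is
the zero-trace condition of \cite{G,LSWW}. For $m=0$ it is void.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $\alpha>0$. Let $1<p<\infty$ and $1\le r\le\infty$, or let
$p=r=1$. Consider the conditions
\begin{equation}\label{eq:range}
\begin{gathered}
\frac{2\alpha}{n+1}\le\frac1p-\frac12\le\frac{2\alpha}n,\qquad
(\alpha,p)\ne\Bigl(\frac n4,1\Bigr),\\
r\le2\ \text{ if one of the two inequalities is an equality.}
\end{gathered}
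\end{equation}
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:range} holds and $f\in L^{p,r}$. If $\wh f$
vanishes to order $m(\alpha)$, then \eqref{eq:main} holds with
$C=C(n,\alpha,p,r)$. Otherwise the left side of \eqref{eq:main} is infinite.
\item[(ii)] If \eqref{eq:range} fails, then \eqref{eq:main} fails even for
Schwartz functions whose Fourier transforms are zero near $\Sn$.
\end{enumerate}
\end{theorem}

In particular, the theorem of \cite{LSWW} holds on the strictly larger space
$L^{p_c,2}$, and on no $L^{p_c,r}$ with $r>2$. We claim no novelty for
$\alpha<\frac12$. Theorem~\ref{thm:main} comes from a stronger estimate on the
shells $N_\delta=\{\xi:||\xi|-1|\le\delta\}$.

\begin{theorem}\label{thm:shell}
Let $1<p<2$, $1\le r\le\infty$ and $\alpha=\nu(p)$. If $f\in L^{p,r}$ and $\wh f$
vanishes to order $m(\alpha)$, then
\[
\Bigl\|\delta^{-\alpha}\|\wh f\|_{L^2(N_\delta)}\Bigr\|_{L^r((0,1/4),\,d\delta/\delta)}
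\lesssim\|f\|_{p,r}.
\]
For $p=1$ the same holds with $r=2$ on the left and $\|f\|_1$ on the right.
\end{theorem}

\begin{remark}
This is new information even for zero-trace data in $L^{p_c}$. The theorem of
\cite{LSWW} says that the sequence $2^{j/2}\|\wh f\|_{L^2(N_{2^{-j}})}$, $j\ge2$,
lies in $\ell^2$. Theorem~\ref{thm:shell} places it in $\ell^{p_c}$.
\end{remark}

We record two applications. The first follows from Theorem~\ref{thm:main},
Plancherel's theorem and the dilation $f\mapsto f(\cdot/\lambda)$.

\begin{corollary}
Let $\alpha$ be a positive integer, assume \eqref{eq:range}, and let $\lambda>0$
and $f\in L^{p,r}$. The equation $(-\Delta-\lambda^2)^\alpha u=f$ has a solution
in $L^2$ if and only if $\wh f(\lambda\,\cdot)$ vanishes to order $\alpha$. In
that case $\|u\|_2\lesssim\lambda^{n(1/p-1/2)-2\alpha}\|f\|_{p,r}$.
\end{corollary}

\begin{theorem}\label{thm:BR}
Let $\alpha\ge\frac12$, $1\le p<\infty$ and $2\le q<\infty$. The estimate
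\begin{equation}\label{eq:BR}
\|S^{-\alpha}f\|_q\lesssim\|f\|_p
\end{equation}
holds for all Schwartz $f$ with $\wh f$ vanishing to order $m(\alpha)$ if and
only if
\begin{equation}\label{eq:BRrange}
\frac1p-\frac1q\ge\frac{2\alpha}{n+1}\qquad\text{and}\qquad
\frac1p>\frac{n-1+2\alpha}{2n}.
\end{equation}
\end{theorem}

Without cancellation, the analytically continued operator also requires
$1/q<(n+1-2\alpha)/(2n)$; see \cite{BMO,Gu}. With cancellation, Goldberg
\cite{G} treated the part of the critical line where $\alpha<2$,
$\frac12<\nu(p)<\frac32$ and $2\le q\le p'$. Stolyarov \cite{St} deduced from it
a sharp planar result of order one. It is natural to ask whether
\eqref{eq:BRrange} also suffices for $q<2$, given enough cancellation. It does
not.

\begin{proposition}\label{prop:talbot}
Let $\alpha>0$, $1\le p<q<2$, $\frac1p-\frac1q=\frac{2\alpha}{n+1}$ and
$\frac2{p'}<\min(\frac1q-\frac12,\frac1{q'})$. For every $\ell\ge m(\alpha)$,
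estimate \eqref{eq:BR} fails on the Schwartz functions with $\wh f$ vanishing to
order $\ell$.
\end{proposition}

The hypotheses hold for $p=1$ and every $\alpha<\frac{n+1}4$, although
\eqref{eq:BRrange} is then satisfied. We do not determine the true range for
$q<2$.

\subsection{Organization of the paper}
Section~2 states the known inputs and proves a density lemma. Section~3 writes
the energy near a graph as a double integral. This representation, and the idea
of subtracting a kernel that depends on the data and integrates to zero, come
from \cite{LSWW}. Subtracting Taylor terms goes back to \cite{G}, and
off-diagonal interpolation is used as in \cite{KT,BS}. The main new ingredient is
the family of null kernels in Lemma~\ref{lem:null}, which we combine with a
splitting of $f$ by height and with a maximal function. Section~4 proves the
local estimates and Section~5 globalizes them. Section~6 treats Bochner--Riesz
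operators, and Section~7 contains the counterexamples.

\subsection{AI usage}
This paper, including its proofs, was produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

Write $x=(y,t)$ and $\xi=(\eta,\xi_n)$ in $\R^{n-1}\times\R$. Fix a real
$\theta\in C_c^\infty(\{|\eta|<3/4\})$ equal to $1$ for $|\eta|\le1/2$, and set
\[
\phi(\eta)=\sqrt{1-|\eta|^2},\qquad U(t)=\theta(D_y)e^{it\phi(D_y)},\qquad
H=L^2(\R^{n-1}).
\]

\begin{lemma}[Dispersive and Stein--Tomas estimates, \cite{Stein}]\label{lem:ST}
We have
\[
\|U(v)U(-u)\|_{L^1(\R^{n-1})\to L^\infty(\R^{n-1})}\lesssim|u-v|^{-(n-1)/2},
\qquad \|U(t)h(y)\|_{L^{p_c'}(\R^n)}\lesssim\|h\|_H .
\]
\end{lemma}

\begin{lemma}[Real interpolation, \cite{BL,Ho}]\label{lem:real}
Let $1\le a<p<b<\infty$ and $1\le r\le\infty$.
\begin{enumerate}
\item[(i)] For $V>0$ let
\[
K_V(f)=\inf_{f=f^++f^-}\bigl(V^{1/p-1/a}\|f^+\|_a+V^{1/p-1/b}\|f^-\|_b\bigr).
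\]
Then $\|K_V(f)\|_{L^r(dV/V)}\approx\|f\|_{p,r}$. Up to a constant, the infimum is
attained by $f^+=f\one_E$, where $E$ is a set of measure $V$ on which $|f|$ takes
its largest values.
\item[(ii)] If $h=\int_0^\infty h_V\,dV/V$ and
$\|h_V\|_c\le A(V)V^{1/c-1/p}$ for $c=a,b$, then
$\|h\|_{p,r}\lesssim\|A\|_{L^r(dV/V)}$. The same holds for sums over a geometric
sequence of $V$, with the $\ell^r$ norm.
\end{enumerate}
\end{lemma}

The next lemma uses averaging over rotations, as does \cite{St} for $m=1$.

\begin{lemma}[Traces and density]\label{lem:density}
Let $Y=L^a+L^b$ with $1\le a\le b<2$, and suppose that
$0\le m-1<\frac nb-\frac{n+1}2$. For $f\in Y$ the function $\Lambda_\psi f$ is of
class $C^{m-1}$, and $f\mapsto(\Lambda_\psi f)^{(j)}(\lambda)$ is continuous on
$Y$ for $j<m$. If $\wh f$ vanishes to order $m$, then $f$ is a limit in $Y$ of
Schwartz functions with the same property.
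\end{lemma}

\begin{proof}
By stationary phase, the $j$th $\lambda$-derivative of the inner integral in
$\Lambda_\psi f$ is $O((1+|x|)^{j-(n-1)/2})$, locally uniformly in $\lambda>0$.
For $j<m$ this majorant lies in $L^{a'}\cap L^{b'}$. The first two assertions
follow.

The probability densities $k_l(\rho)=c_l(n+\operatorname{tr}\rho)^l$ form an
approximate identity on $SO(n)$. Put
\[
\Pi_lf=\int k_l(\rho)\,f\circ\rho\,d\rho,\qquad
\Pi_l'\psi=\int k_l(\rho)\,\psi\circ\rho^{-1}\,d\rho .
\]
Then $\Pi_lf\to f$ in $Y$, and $\Lambda_\psi\Pi_lf=\Lambda_{\Pi_l'\psi}f$. Since
$k_l$ is a polynomial, $\Pi_l'$ has finite rank. Hence there is a continuous
linear map $L:Y\to\mathbb C^N$ such that, on the range of $\Pi_l$, vanishing to
order $m$ is equivalent to membership in $\ker L$.

Let $D=\Pi_l(C_c^\infty)\subset C_c^\infty$, and let $\Gamma:L(D)\to D$ be a
linear right inverse of $L$. Choose $h_i\in D$ tending to $\Pi_lf$. Then
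$Lh_i\to L\Pi_lf=0$. So the functions $h_i-\Gamma Lh_i\in D\cap\ker L$ also tend
to $\Pi_lf$.
\end{proof}

If $\nu(p)\ge\alpha$, then
\[
\frac np-\frac{n+1}2=\frac{2n}{n+1}\nu(p)-\frac12>\alpha-\frac12\ge m(\alpha)-1 .
\]
Thus, when $m=m(\alpha)\ge1$, the lemma applies to a space $Y\supset L^{p,r}$:
take $a<p<b$ close to $p$, or $a=b=1$ if $p=1$. When $m(\alpha)=0$, ordinary
density takes its place.

\section{Deductions used in the local argument}

\subsection{Correlations along the graph}
For measurable, bounded, rapidly decreasing $F,G$ on $\R^n$, put
\[
g_F(t)=U(-t)F(\cdot,t)\in H,\qquad B_{F,G}(u,v)=\langle g_F(u),g_G(v)\rangle_H .
\]
The function $B_{F,G}$ is bounded and rapidly decreasing, so the double integrals
below converge absolutely. Let $\wh g_F(s)$ be the Fourier transform in $t$. Its
Fourier transform in $y$ is $\theta(\eta)\wh F(\eta,\phi(\eta)+s)$. By Fubini's
theorem, for $\Psi\in\mathcal S(\R)$ and $R>0$,
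\begin{equation}\label{eq:rep}
\int\Psi(Rs)\langle\wh g_F(s),\wh g_G(s)\rangle_H\,ds
=\frac1{\sqrt{2\pi}\,R}\iint\wh\Psi\Bigl(\frac{u-v}R\Bigr)B_{F,G}(u,v)\,du\,dv .
\end{equation}
If $f$ is Schwartz and $\wh f$ vanishes to order $m$, then $\wh g_f(s)=O(|s|^m)$.
Therefore
\begin{equation}\label{eq:moments}
\int t^jg_f(t)\,dt=0\qquad(0\le j<m).
\end{equation}

Let $Q$ be the closed quadrilateral with vertices $(\frac12,\frac12)$,
$(\frac1{p_c},\frac12)$, $(1,1)$ and $(\frac12,\frac1{p_c})$. Its interior
contains $(\frac1p,\frac1p)$ for $1<p<2$. The absolute value inside the next
integral will allow us to use kernels with no smoothness.

\begin{lemma}[Absolute correlation bound]\label{lem:corr}
For $(1/a,1/b)\in Q$ and $\rho>0$,
\[
\iint_{\rho<|u-v|\le2\rho}|B_{F,G}(u,v)|\,du\,dv
\lesssim\rho^{1-\nu(a)-\nu(b)}\|F\|_a\|G\|_b .
\]
\end{lemma}

\begin{proof}
The map $(F,\overline G)\mapsto B_{F,G}$ is bilinear, and the exponent of $\rho$
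is affine in $(1/a,1/b)$. By the bilinear Riesz--Thorin theorem it is enough to
check the vertices. The case $a=b=1$ is the dispersive estimate. The case $a=b=2$
follows from $|B_{F,G}(u,v)|\lesssim\|F(\cdot,u)\|_H\|G(\cdot,v)\|_H$ and Young's
inequality.

Let $(a,b)=(2,p_c)$. Since
$B_{F,G}(u,v)=\langle U(v)g_F(u),G(\cdot,v)\rangle$, the Stein--Tomas estimate
gives, for fixed $u$,
\[
\int_{|v-u|\le2\rho}|B_{F,G}(u,v)|\,dv\lesssim\|F(\cdot,u)\|_H\,\gamma(u),\qquad
\gamma(u)=\|G\one_{\{|t-u|\le2\rho\}}\|_{p_c}.
\]
Moreover
$\int\gamma^2\le\|G\|_{p_c}^{2-p_c}\int\gamma^{p_c}=4\rho\|G\|_{p_c}^2$. The
Cauchy--Schwarz inequality gives the factor $\rho^{1/2}$, as required. The last
vertex is symmetric.
\end{proof}

\subsection{The energy at one scale}
For the rest of this section, $f$ is Schwartz, $\wh f$ vanishes to order
$m=m(\alpha)$, and $B=B_{f,f}$. Define
\[
e_f(R)=\iint e^{-R^2s^2/2}\,\theta(\eta)^2\,
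|\wh f(\eta,\phi(\eta)+s)|^2\,d\eta\,ds .
\]

\begin{lemma}\label{lem:energy}
There are a constant $C_\alpha$ and a bounded function $\omega$ on $(0,\infty)$,
depending only on $\alpha$, such that
\begin{equation}\label{eq:energy}
R^{2\alpha}e_f(R)=C_\alpha\iint|u-v|^{2\alpha-1}\,
\omega\Bigl(\frac{|u-v|}R\Bigr)B(u,v)\,du\,dv .
\end{equation}
They can be chosen with the following properties.
\begin{enumerate}
\item[(a)] If $\alpha-\frac12\notin\mathbb Z$, then
$|\omega(\tau)|\lesssim\min(\tau,\tau^{-1})^\gamma$ for some $\gamma>0$.
\item[(b)] If $\alpha-\frac12\in\mathbb Z$, then $|\omega(\tau)-1|\lesssim\tau^2$
and $|\omega(\tau)|\lesssim\tau^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq:rep} with $\Psi(s)=\wh\Psi(s)=e^{-s^2/2}$. Let $T(\tau)$ be the
sum of the Taylor terms of $e^{-\tau^2/2}$ of degree less than $2\alpha-1$. As
$2\alpha-1<2m$, each monomial of $T((u-v)/R)$ has degree less than $m$ in $u$ or
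in $v$. By \eqref{eq:moments}, this polynomial integrates to zero against $B$.
Hence \eqref{eq:energy} holds with
$\omega(\tau)=\tau^{1-2\alpha}(e^{-\tau^2/2}-T(\tau))$.

In case (a), $2m-2<2\alpha-1<2m$ and
$|e^{-\tau^2/2}-T(\tau)|\lesssim\min(\tau^{2m},\tau^{2m-2})$. In case (b), with
$\alpha=k+\frac12$, divide $\omega$ by the nonzero Taylor coefficient of
$\tau^{2k}$.
\end{proof}

\subsection{Null kernels built from interval averages}
Let $k\ge1$. For a measurable set $\Omega\subset\R$ define
\[
w_\Omega(u,v)=c_k\int_0^1\one_\Omega(u+z(v-u))\,z^k(1-z)^{k-1}\,dz,
\]
where $c_k$ is chosen so that $w_\R=1$. Writing $[u,v]$ for the segment between
$u$ and $v$, we have
\begin{equation}\label{eq:w}
0\le w_\Omega\le1,\qquad w_\Omega(u,v)\lesssim\frac{|\Omega|}{|u-v|},\qquad
w_\Omega(u,v)=1\ \text{ if }[u,v]\subset\Omega .
\end{equation}

\begin{lemma}\label{lem:null}
If $\alpha=k+\frac12$ with $k\ge1$, then
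$\iint(u-v)^{2k}w_\Omega(u,v)B(u,v)\,du\,dv=0$ for every $\Omega$. Consequently
$\omega$ may be replaced by $\omega-w_\Omega$ in \eqref{eq:energy}.
\end{lemma}

\begin{proof}
For either order of $u$ and $v$, the substitution $t=u+z(v-u)$ gives
\[
(u-v)^{2k}w_\Omega(u,v)=c_k\int_\Omega(t-u)^k(v-t)^{k-1}
\bigl(\one_{\{u<t\}}-\one_{\{v<t\}}\bigr)\,dt .
\]
The integrand is at most $|u-v|^{2k-1}\one_{[u,v]}(t)$ in absolute value, so we
may integrate against $B$ with $t$ fixed. The term containing $\one_{\{u<t\}}$ is
a polynomial of degree $k-1$ in $v$. The other term is a polynomial of degree $k$
in $u$. Since $m=k+1$, both contribute zero by \eqref{eq:moments}.
\end{proof}

We shall use sets of the following kind. For a probability density $A$ on $\R$
with uncentered maximal function $A^*$, let
\begin{equation}\label{eq:Omega}
\Omega(A,R)=\{t:A^*(t)>1/R\}.
\end{equation}
The maximal theorem gives $|\Omega(A,R)|\lesssim R$. Moreover, this set contains
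every interval $I$ with $\int_IA>|I|/R$.

\section{The local estimates}

\subsection{The case $1<p<2$}
Define $p_\beta$ by $\nu(p_\beta)=\nu(p)+\beta$. Fix $\eps>0$, sufficiently small
in terms of $n$ and $p$. In particular, we require $2\eps<2/p-1<1$ and
$(1/p_\beta,1/p_{\beta'})\in Q$ for $|\beta|,|\beta'|\le2\eps$.

Given a Schwartz function $f\neq0$ and $R>0$, put $V=R^{(n+1)/2}$. Let $E$ be a
set of measure $V$ on which $|f|$ takes its largest values, and set
\[
f^+=f\one_E,\qquad f^-=f-f^+,\qquad
M=M_f(R)=R^{-\eps}\|f^+\|_{p_\eps}+R^{\eps}\|f^-\|_{p_{-\eps}} .
\]
By Lemma~\ref{lem:real}, $M_f(R)\approx K_V(f)$, with $a=p_\eps$ and
$b=p_{-\eps}$. Note that
$\|f^-\|_\infty\le V^{-1/p_\eps}\|f^+\|_{p_\eps}\le V^{-1/p}M$. H\"older's
inequality therefore gives
\begin{equation}\label{eq:pieces}
\|f^+\|_{p_\beta}\le R^\beta M\quad(\beta=\eps,2\eps),\qquad
\|f^-\|_{p_\beta}\le R^\beta M\quad(\beta=-\eps,-2\eps).
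\end{equation}

\begin{proposition}\label{prop:local}
Let $1<p<2$ and $\alpha=\nu(p)$. If $f$ is Schwartz and $\wh f$ vanishes to order
$m(\alpha)$, then $R^{2\alpha}e_f(R)\lesssim M_f(R)^2$ for all $R>0$.
\end{proposition}

\begin{proof}
Write $B=B_{++}+B_{+-}+B_{-+}+B_{--}$ according to $f=f^++f^-$. For
$\tau\in2^{\mathbb Z}$ let $D_\tau=\{\tau R<|u-v|\le2\tau R\}$ and
\[
I_{\pm\pm}(\tau)=\iint_{D_\tau}|u-v|^{2\alpha-1}|B_{\pm\pm}(u,v)|\,du\,dv,
\]
with the two signs independent. Lemma~\ref{lem:corr} with exponents
$(p_\beta,p_{\beta'})$, together with \eqref{eq:pieces}, bounds such an integral
by $\tau^{-\beta-\beta'}M^2$. For the mixed terms we use both $(2\eps,-\eps)$ and
$(\eps,-2\eps)$. Thus
\begin{equation}\label{eq:blocks}
\begin{gathered}
I_{++}(\tau)\lesssim\tau^{-2\eps}M^2,\qquad I_{--}(\tau)\lesssim\tau^{2\eps}M^2,\\
I_{+-}(\tau)+I_{-+}(\tau)\lesssim\min(\tau,\tau^{-1})^{\eps}M^2 .
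\end{gathered}
\end{equation}
In particular, the mixed terms are summable against any bounded kernel.

\emph{Case 1: $\alpha-\frac12\notin\mathbb Z$.} Take $2\eps<\gamma$. The result
follows from Lemma~\ref{lem:energy}(a) by summing \eqref{eq:blocks} over $\tau$.

\emph{Case 2: $\alpha=\frac12$.} Since $\int g_f=0$, both $B_{f^+,f}$ and
$B_{f,f^+}$ have integral zero. Subtract half their sum from the integrand in
\eqref{eq:energy}. It becomes
\[
(\omega-1)B_{++}+(\omega-\tfrac12)(B_{+-}+B_{-+})+\omega B_{--}.
\]
By Lemma~\ref{lem:energy}(b), the first and last terms contribute at most a
constant times
\[
M^2\sum_\tau\bigl(\min(\tau^2,1)\tau^{-2\eps}+\min(1,\tau^{-2})\tau^{2\eps}\bigr)
\lesssim M^2 .
\]

\emph{Case 3: $\alpha=k+\frac12$ with $k\ge1$.} Put $a=p_\eps$ and
\[
A(t)=\|f^+(\cdot,t)\|_{L^a(\R^{n-1})}^a/\|f^+\|_a^a,\qquad\Omega=\Omega(A,R).
\]
By Lemma~\ref{lem:null} we may use the kernel $\omega-w_\Omega$. By
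\eqref{eq:w}, it is $O(\min(1,\tau^{-1}))$ on $D_\tau$. Together with
\eqref{eq:blocks} and $2\eps<1$, this controls all terms except those involving
$B_{++}$ with $\tau\le1$. For these, use
\[
|\omega-w_\Omega|\lesssim\tau^2+\one_{\{[u,v]\not\subset\Omega\}}
\qquad\text{on }D_\tau .
\]
The term $\tau^2$ is summable against $I_{++}(\tau)$.

For the remaining term, partition $\R$ into intervals $J$ of length $\tau R$. If
$(u,v)\in D_\tau$ and $u\in J$, then $[u,v]\subset5J$. So only intervals with
$5J\not\subset\Omega$ contribute. For these, $\int_{5J}A\le5\tau$ by
\eqref{eq:Omega}. Apply Lemma~\ref{lem:corr} to $F=G=f^+\one_{\{t\in5J\}}$ and sum
over such $J$. Since $\sum_J\int_{5J}A=5$, we get
\begin{align*}
\iint_{D_\tau,\ [u,v]\not\subset\Omega}|u-v|^{2\alpha-1}|B_{++}|
&\lesssim\tau^{-2\eps}M^2\sum_{5J\not\subset\Omega}\Bigl(\int_{5J}A\Bigr)^{2/a}\\
&\lesssim\tau^{2/a-1-2\eps}M^2 .
\end{align*}
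The exponent is positive because $2/a-1>2/p-1>2\eps$. Hence the sum over
$\tau\le1$ converges.
\end{proof}

\subsection{The case $p=1$}

\begin{proposition}\label{prop:L1}
Let $\alpha=\frac{n+1}4$. If $f$ is Schwartz and $\wh f$ vanishes to order
$m(\alpha)$, then
\[
\int_0^\infty R^{2\alpha}e_f(R)\,\frac{dR}R\lesssim\|f\|_1^2 .
\]
\end{proposition}

\begin{proof}
Normalize $\|f\|_1=1$ and put $A(t)=\|f(\cdot,t)\|_{L^1(\R^{n-1})}$. Since
$2\alpha-1=\frac{n-1}2$, the dispersive estimate reads
\[
|u-v|^{2\alpha-1}|B(u,v)|\lesssim A(u)A(v).
\]
In case (a) of Lemma~\ref{lem:energy} we are done, because
$\int_0^\infty|\omega(\tau)|\,d\tau/\tau<\infty$.

Otherwise $\alpha=k+\frac12$ with $k=\frac{n-1}4$, and $k\ge1$ because $n\ge2$.
At scale $R$ apply Lemma~\ref{lem:null} with $\Omega=\Omega(A,R)$. Fix $u\ne v$,
and put $d=|u-v|$ and $\mu=\int_{[u,v]}A\le1$. If $R>d/\mu$, then
$[u,v]\subset\Omega$. Hence \eqref{eq:w} and Lemma~\ref{lem:energy}(b) give
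\[
|\omega(d/R)-w_{\Omega(A,R)}(u,v)|\lesssim
\begin{cases}R/d,&R\le d,\\ 1,&d<R\le d/\mu,\\ (d/R)^2,&R>d/\mu .\end{cases}
\]
The integral of this bound with respect to $dR/R$ is $O(1+\log(1/\mu))$. The map
$u\mapsto\int_{-\infty}^uA$ carries $A(u)\,du$ to Lebesgue measure on $[0,1]$.
Therefore
\[
\int_0^\infty R^{2\alpha}e_f(R)\,\frac{dR}R\lesssim
\int_0^1\!\!\int_0^1\Bigl(1+\log\frac1{|z-z'|}\Bigr)\,dz\,dz'<\infty .\qedhere
\]
\end{proof}

\begin{remark}
The phase entered Propositions~\ref{prop:local} and~\ref{prop:L1} only through
Lemma~\ref{lem:ST}. They therefore hold for any smooth graph with nondegenerate
Hessian, convex or not.
\end{remark}

\section{Globalization and general data}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Finitely many rotations of $\{|\eta|\le\frac12,\ \xi_n>0\}$ cover $N_{1/4}$. In
this region, for $\xi\in N_\delta$ and $\delta\le\frac14$,
\[
|\xi_n-\phi(\eta)|=\frac{|1-|\xi|^2|}{\xi_n+\phi(\eta)}\le3\delta .
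\]
Thus, for Schwartz $f$, the quantity $\|\wh f\|_{L^2(N_\delta)}^2$ is bounded by a
constant times a finite sum of terms $e_{f\circ\rho}(1/\delta)$, with fixed
rotations $\rho$.

Let $p>1$. For Schwartz $f$ with the required cancellation,
Proposition~\ref{prop:local} gives
\[
\delta^{-\alpha}\|\wh f\|_{L^2(N_\delta)}\lesssim K_V(f),\qquad
V=\delta^{-(n+1)/2}.
\]
Both sides are continuous on $Y=L^{p_\eps}+L^{p_{-\eps}}$, the left side by the
Hausdorff--Young inequality. By Lemma~\ref{lem:density}, the inequality extends
to every $f\in Y$ with $\wh f$ vanishing to order $m(\alpha)$. Now take the
$L^r(d\delta/\delta)$ norm and use Lemma~\ref{lem:real}(i).

For $p=1$, use Proposition~\ref{prop:L1}, Lemma~\ref{lem:density} with $Y=L^1$,
and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Suppose that $\wh f$ vanishes to order $m(\alpha)$. By Tonelli's theorem,
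\[
\int_{N_{1/8}}|1-|\xi|^2|^{-2\alpha}|\wh f|^2\,d\xi
\lesssim\int_0^{1/4}\delta^{-2\alpha}\|\wh f\|_{L^2(N_\delta)}^2\,
\frac{d\delta}\delta .
\]
If $\nu(p)=\alpha$, then $r\le2$, and Theorem~\ref{thm:shell} bounds the right
side by $C\|f\|_{p,r}^2$. If $\nu(p)>\alpha$, choose $\tilde p\in(p,2)$ with
$\nu(\tilde p)=\alpha$, and $\chi\in C_c^\infty$ equal to $1$ on $N_{1/4}$. Then
$\chi(D)f$ has the same cancellation as $f$. By Young's inequality,
$\|\chi(D)f\|_{\tilde p,2}\lesssim\|\chi(D)f\|_{\tilde p}\lesssim\|f\|_{p,r}$. So
Theorem~\ref{thm:shell} applies again.

Outside $N_{1/8}$ the weight is $O(W)$, where $W(\xi)=(1+|\xi|)^{-2\alpha}$. If
$p=1$, then $\alpha>n/4$, so $W\in L^2$, while $\wh f\in L^\infty$. If $p>1$, put
$1/c=1/p-1/2$. Then $W\in L^{c,\infty}$, and $W\in L^{c,1}$ when
$1/c<2\alpha/n$. Under \eqref{eq:range}, the Lorentz forms of the H\"older and
Hausdorff--Young inequalities give
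$\|W\wh f\|_2\lesssim\|\wh f\|_{p',r}\lesssim\|f\|_{p,r}$. This proves
\eqref{eq:main}.

Conversely, suppose that the left side of \eqref{eq:main} is finite and
$m(\alpha)\ge1$. By approximation,
$\Lambda_\psi f(\lambda)=\int\wh f(\lambda\omega)\psi(\omega)\,d\sigma(\omega)$
for almost every $\lambda$. Hence
$|\lambda-1|^{-2\alpha}|\Lambda_\psi f(\lambda)|^2$ is integrable near $1$. If the
first nonzero derivative of $\Lambda_\psi f$ at $1$ had order $j<m(\alpha)$, this
function would be comparable to $|\lambda-1|^{2j-2\alpha}$. That is impossible,
since $2j-2\alpha\le-1$.
\end{proof}

\section{Bochner--Riesz estimates}

We prove that \eqref{eq:BRrange} is sufficient in Theorem~\ref{thm:BR}.

\subsection{Reductions}
Put $1/\tilde p=\min(1/p,\frac12+\frac{2\alpha}{n+1})$ and
$1/\tilde q=1/\tilde p-\frac{2\alpha}{n+1}$. Then $\tilde p\ge p$,
$2\le\tilde q\le q$, and $(\tilde p,\tilde q)$ satisfies \eqref{eq:BRrange}. The
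multiplier has compact support, so by Bernstein's inequality it suffices to treat
$(\tilde p,\tilde q)$. We may therefore assume that
\[
\alpha=\nu(p)-\nu(q),\qquad 1\le p<2,\qquad \alpha<\tfrac{n+1}2 .
\]
Here $0<\nu(p)\le\alpha$. Thus $\wh f$ vanishes to order $m(\nu(p))$, and
Section~4 applies with $\nu(p)$ in place of $\alpha$. The case $q=2$ follows from
Theorem~\ref{thm:shell}, so let $q>2$.

Away from the sphere the multiplier is smooth and is handled by Young's
inequality. Near the sphere, use a partition of unity and rotations. On a patch
where $|\eta|<\frac12$ and $\xi_n>0$, write $s=\xi_n-\phi(\eta)$, so that
$1-|\xi|^2=(-s)(\xi_n+\phi(\eta))$. Absorb the cutoff and the smooth factor
$(\xi_n+\phi)^{-\alpha}$ into $\wh f$. It remains to bound the operator $T$ with
multiplier $\theta(\eta)^2(-s)_+^{-\alpha}$.

Distinct powers of $|s|$ are linearly independent, so there is
$\Psi\in C_c^\infty(-2,-1)$ with
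\[
\int|s|^{\alpha-1}\Psi(s)\,ds=1,\qquad
\int s^j\Psi(s)\,ds=0\quad(0\le j\le n,\ j\ne\alpha-1).
\]
Let $T_R$ have multiplier $\theta(\eta)^2R^\alpha\Psi(Rs)$. Then
$Tf=\int_0^\infty T_Rf\,dR/R$ in $L^2$. With $V=R^{(n+1)/2}$,
\begin{equation}\label{eq:TR2}
\|T_Rf\|_2\lesssim R^\alpha e_f(R)^{1/2}
=V^{1/2-1/q}\,R^{\nu(p)}e_f(R)^{1/2}.
\end{equation}
For $G\in C_c^\infty(\R^n)$, formula \eqref{eq:rep} gives
\begin{equation}\label{eq:TRpair}
\begin{gathered}
\langle T_Rf,G\rangle=\frac{R^{\alpha-1}}{\sqrt{2\pi}}
\iint\kappa\Bigl(\frac{u-v}R\Bigr)B_{f,G}(u,v)\,du\,dv,\\
|\kappa(\tau)|\lesssim\min(|\tau|^{n+1},|\tau|^{\alpha-1}).
\end{gathered}
\end{equation}
Indeed, if $\alpha$ is not an integer, take $\kappa=\wh\Psi$. If $\alpha$ is an
integer, subtract from $\wh\Psi$ its Taylor term of degree $\alpha-1$. This is
allowed by \eqref{eq:moments}, because $\alpha-1<m(\alpha)$.

\subsection{Summation over the scales}
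Let $p>1$. On the critical line, the second condition in \eqref{eq:BRrange} is
equivalent to $\frac1q>\frac{n-1}{(n+1)p'}$. The upper edge of $Q$ consists of the
points $(\frac1p,1-\frac{n-1}{(n+1)p'})$. Hence there is a finite $q_1>q$ for
which $(1/p,1/q_1')$ lies in the interior of $Q$.

Split $f=f^++f^-$ as in Section~4, with $\eps$ small also in terms of $q$ and
$q_1$. By \eqref{eq:TRpair}, Lemma~\ref{lem:corr} and \eqref{eq:pieces},
\[
\|T_Rf\|_{q_1}\lesssim R^{\nu(q_1)-\nu(q)}M_f(R)\sum_\pm\sum_{\tau\in2^{\mathbb Z}}
\min(\tau^{n+1},\tau^{\alpha-1})\,\tau^{1-\nu(p)-\nu(q_1')\pm\eps}.
\]
For large $\tau$ the exponent is $\nu(q_1)-\nu(q)\pm\eps<0$. For small $\tau$ it
is positive, since $\nu\le\frac{n+1}4$. Together with \eqref{eq:TR2} and
Proposition~\ref{prop:local}, this proves
\[
\|T_Rf\|_c\lesssim V^{1/c-1/q}M_f(R)\qquad(c=2,\ q_1).
\]
Lemma~\ref{lem:real} now gives $\|Tf\|_q\lesssim\|Tf\|_{q,p}\lesssim\|f\|_p$.

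Let $p=1$ and $\|f\|_1=1$. The same computation at the vertex $(1,1)$ of $Q$,
without splitting $f$, gives $\|T_Rf\|_\infty\lesssim V^{-1/q}$. Hence
$\|\int_R^\infty T_\rho f\,d\rho/\rho\|_\infty\le C_0V^{-1/q}$. Put
$A(R)=R^{\nu(1)}e_f(R)^{1/2}$. By Chebyshev's inequality and \eqref{eq:TR2},
\[
V^{-1}\bigl|\{|Tf|>2C_0V^{-1/q}\}\bigr|\lesssim
\Bigl(\int_0^R(\rho/R)^{-\nu(q)}A(\rho)\,\frac{d\rho}\rho\Bigr)^2 .
\]
Integrate with respect to $dR/R$. The left side gives a constant multiple of
$\|Tf\|_q^q$. Since $\nu(q)<0$, Young's inequality bounds the right side by
$C\|A\|_{L^2(dR/R)}^2$. This is $O(1)$ by Proposition~\ref{prop:L1}.\qed

\section{Sharpness}

\subsection{Necessity of the exponents}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We use superposed Knapp examples, as in \cite{BS}, and their high-frequency
counterparts. Let $\zeta_1,\zeta_2\ge0$ be nonzero bump functions supported in
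$\{|\eta|<1\}\times(1,2)$ and in $\{1<|\xi|<2\}$, respectively. For $j\ge2$
consider the two families
\begin{align*}
\wh f_j(\xi)&=V_j^{1/p'}\zeta_1(2^j\eta,4^j(1-\xi_n)),&V_j&=2^{j(n+1)},\\
\wh f_j(\xi)&=V_j^{1/p'}\zeta_2(2^{-j}\xi),&V_j&=2^{-jn}.
\end{align*}
In each family the spectra are disjoint and avoid the sphere, and
$\|f_j\|_c\approx V_j^{1/c-1/p}$. The left side of \eqref{eq:main} is comparable
to $4^{j(\alpha-\nu(p))}$ for the first family, and to
$2^{j(n(1/p-1/2)-2\alpha)}$ for the second. This forces the two inequalities in
\eqref{eq:range}.

If one of them is an equality and $p>1$, add $J$ members of the corresponding
family. The left side of \eqref{eq:main} is at least $cJ^{1/2}$. By
Lemma~\ref{lem:real}(ii), the right side is $O(J^{1/r})$. Hence $r\le2$.

Finally, let $(\alpha,p)=(n/4,1)$. Take
$\wh f(\xi)=\zeta(\xi/L)-\zeta(\xi/4)$, where $\zeta\in C_c^\infty$ equals $1$ on
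the unit ball and $L$ is large. Then $\|f\|_1\lesssim1$, while the left side of
\eqref{eq:main} is at least $c(\log L)^{1/2}$.
\end{proof}

\begin{proof}[Necessity in Theorem~\ref{thm:BR}]
For the first family above,
$\|S^{-\alpha}f_j\|_q\gtrsim4^{j\alpha}V_j^{1/q-1/p}$. This gives the first
condition in \eqref{eq:BRrange}. For $p=1$ it implies the second, since
$q<\infty$.

Let $p>1$. Take a nonzero $\zeta\ge0$ in $C_c^\infty(1,2)$ and put
$\wh f(\xi)=\sum_{j=2}^J2^{j(1-\alpha)}\zeta(2^j(1-|\xi|))$. By the asymptotics of
Bessel functions, the $j$th term of $f$ is
\[
O\bigl(2^{-j\alpha}(1+|x|)^{-(n-1)/2}(1+2^{-j}|x|)^{-L}\bigr)
\quad\text{for every }L .
\]
Therefore $|f(x)|\lesssim(1+|x|)^{-\alpha-(n-1)/2}(1+2^{-J}|x|)^{-1}$. If the
second condition fails, then $\|f\|_p\lesssim J^{1/p}$. But Bernstein's inequality
gives $\|S^{-\alpha}f\|_q\gtrsim S^{-\alpha}f(0)\gtrsim J$, contradicting
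\eqref{eq:BR}.
\end{proof}

\subsection{Failure below $q=2$}
The example uses the Talbot effect: a Dirac comb evolving under the Schr\"odinger
flow refocuses periodically, but is spread out at typical times. The $L^4$
computation is Zygmund's \cite{Z}.

\begin{proof}[Proof of Proposition~\ref{prop:talbot}]
We may assume $\ell\ge1$. Use coordinates $\xi=(\delta^{1/2}\eta,1+\delta z)$, in
which
\[
\delta^{-1}(1-|\xi|^2)=s_\delta:=-2z-|\eta|^2-\delta z^2 .
\]
Fix a real $\zeta\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and a nonzero
$b\in C_c^\infty(\R^{n-1})$ supported in $\{|\eta|<1/100\}$. Fix a nonzero smooth
$\chi\ge0$ supported where $|s-\frac12|\le\frac1{20}$ and
$\operatorname{Re}(1-e^{2\pi is})^\ell\ge1$. Write $\eta=(\eta_1,\eta')$ and
$y=(y_1,y')$. For a large $N$ set
\begin{gather*}
\wh h(\eta)=\sum_{j\in\mathbb Z}\zeta(j/N)\,b(N(\eta_1-j),\eta'),\qquad
a(\eta,z)=\wh h(\eta)\,\zeta\bigl(z/(3N^2)\bigr),\\
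\wh F_\delta=a\,(1-e^{2\pi is_\delta})^\ell,\qquad \wh G_\delta=a\,\chi(s_\delta).
\end{gather*}
As a function of $\xi$, $\wh F_\delta$ vanishes to order $\ell$ on the sphere.
Suppose that \eqref{eq:BR} holds, and pair it with $\wh G_\delta$, also regarded
as a function of $\xi$. The powers of $\delta$ cancel because
$\frac1p-\frac1q=\frac{2\alpha}{n+1}$. Letting $\delta\to0$, we obtain
\begin{equation}\label{eq:limit}
\Bigl|\iint s_0^{-\alpha}\,\wh F_0\,\overline{\wh G_0}\,d\eta\,dz\Bigr|
\lesssim\|F_0\|_p\|G_0\|_{q'},
\end{equation}
uniformly in $N$. On the support of $\wh G_0$ we have $a=\wh h$. So the left side
is at least $c\|h\|_2^2\approx1$.

By the binomial theorem, $F_0$ is a fixed linear combination of the functions
\[
3N^2\check\zeta\bigl(3N^2(t-4\pi k)\bigr)h_k(y),\qquad
\wh h_k=e^{-2\pi ik|\eta|^2}\wh h,\qquad 0\le k\le\ell .
\]
Since $e^{-2\pi ikj^2}=1$, we can write
$\wh h_k(\eta)=\sum_jb_k(j/N,N(\eta_1-j),\eta')$, where $b_k$ stays in a bounded
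subset of $C_c^\infty(\R^n)$ as $N\to\infty$. Poisson summation in $j$ gives
\[
h_k(y)=c\sum_{l\in\mathbb Z}\check b_k\bigl(N(y_1-2\pi l),\,y_1/N,\,y'\bigr).
\]
Thus $\|h_k\|_1+\|h_k\|_\infty\lesssim1$, and consequently
$\|F_0\|_p\lesssim N^{2/p'}$.

Write $G_0=\sum_jG^j$ according to the sum defining $\wh h$. There are $O(N)$
terms. Each $\wh{G^j}$ is bounded and is supported in a set of measure $O(1/N)$,
on which
\[
|\eta_1-j|\le\tfrac1{10},\qquad |2z+j^2+\tfrac12|\le\tfrac1{10}.
\]
Hence $\|G_0\|_2+\|G_0\|_\infty\lesssim1$, and $\|G^j\|_4\lesssim N^{-3/4}$ by the
Hausdorff--Young inequality. The numbers $j+j'$ and $j^2+j'^2$ determine the
unordered pair $\{j,j'\}$. So products $G^jG^{j'}$ belonging to different pairs
have disjoint spectra, and $\|G_0\|_4^4\lesssim N^2N^{-3}=N^{-1}$. H\"older's
inequality now gives
\[
\|G_0\|_{q'}\lesssim N^{-\min(1/q-1/2,\ 1/q')}.
\]
The right side of \eqref{eq:limit} therefore tends to zero as $N\to\infty$, a
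contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMO} J.-G. Bak, D. McMichael and D. Oberlin, \emph{$L^p$--$L^q$
estimates off the line of duality}, J. Austral. Math. Soc. Ser. A 58 (1995),
154--166.
\bibitem{BS} J.-G. Bak and A. Seeger, \emph{Extensions of the Stein--Tomas
theorem}, Math. Res. Lett. 18 (2011), 767--781.
\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces: An
Introduction}, Springer, 1976, Chapters 3--5.
\bibitem{G} M. Goldberg, \emph{The Helmholtz equation with $L^p$ data and
Bochner--Riesz multipliers}, Math. Res. Lett. 23 (2016); arXiv:1502.02066.
\bibitem{GS} M. Goldberg and D. Stolyarov, \emph{Restrictions of higher
derivatives of the Fourier transform}, Trans. Amer. Math. Soc. Ser. B 7 (2020);
arXiv:1809.04159.
\bibitem{Gu} S. Guti\'errez, \emph{A note on restricted weak-type estimates for
Bochner--Riesz operators with negative index in $\R^n$, $n\ge2$}, Proc. Amer.
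Math. Soc. 128 (2000), 495--501.
\bibitem{Ho} T. Holmstedt, \emph{Interpolation of quasi-normed spaces}, Math.
Scand. 26 (1970), 177--199.
\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J.
Math. 120 (1998), 955--980.
\bibitem{LSWW} W. Li, M. Song, H. Wang and H. Wang, \emph{Endpoint weighted
Fourier estimate with vanishing spherical trace}, arXiv:2610.31353.
\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993,
Chapters VIII--IX.
\bibitem{St} D. M. Stolyarov, \emph{Functions whose Fourier transform vanishes on
a surface}, arXiv:1601.04604.
\bibitem{Z} A. Zygmund, \emph{On Fourier coefficients and transforms of functions
of two variables}, Studia Math. 50 (1974), 189--201.
\end{thebibliography}

\end{document}
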